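\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\RG}{\mathbf{RG}}
\newcommand{\Col}{\mathbf{Col}}
\newcommand{\rH}{\widetilde{H}}

\title{Tight constructions for independent transversals in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The independent transversals of a graph $G$ with $m$ blocks span a space, the colorful complex, whose connected components are those of their reconfiguration graph. Wdowinski characterized the block-minimal instances with a disconnected reconfiguration graph when $G$ is a disjoint union of $m$ complete bipartite graphs, and conjectured an extension to $k$th homology and $m+k$ components. We prove this conjecture in a stronger form that needs no assumption on the components: a block-minimal instance has at most $m+k$ components, and those attaining the bound are generated by an explicit construction. For complete bipartite components we give a simple necessary and sufficient condition for being such an instance, show that the colorful complex is then a homotopy $k$-sphere, and extend the conjecture to any number of components. As an application, we determine the number of components of the reconfiguration graph whenever $G$ has maximum degree $\Delta$ and all blocks have size at least $2\Delta$.
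\end{abstract}

\section{Introduction}

Conditions forcing an independent transversal in a vertex-partitioned graph have a long history, with Haxell's theorem \cite{Haxell} as the best-known example. Buys, Kang, and Ozeki \cite{BKO} asked when the independent transversals can moreover be turned into one another one vertex at a time, and quantitative and algorithmic aspects of this question have since been studied in \cite{CHKW, HH}. Wdowinski \cite{WHall} showed that existence and reconfiguration are the first two levels of connectedness of a single space, the colorful complex. For disjoint unions of complete bipartite graphs, the extremal examples were described at the first level by Haxell and Wdowinski \cite{HW} and at the second by Wdowinski \cite{WTight}, who conjectured that the picture persists at every level.

In this paper, we prove that conjecture, and we remove the assumption that the components are complete bipartite both from the conjecture and from the characterization in \cite{WTight} (see Theorem \ref{thm:main} and Corollary \ref{cor:rgd}). The proofs in \cite{HW, WTight} analyze alternating trees. Ours is homological and does not use their results.

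An \textit{instance} $(G,\cU)$ is a finite graph $G$ with a partition $\cU=\{U_1,\ldots,U_m\}$ of $V(G)$ into $m\ge1$ \textit{blocks}, which we allow to be empty. We write $n$ for the number of components of $G$, and $U_I=\bigcup_{i\in I}U_i$. The \textit{sub-instance} on $I\subseteq[m]$ is $(G[U_I],\{U_i:i\in I\})$. An \textit{independent transversal} (IT) is an independent set with exactly one vertex in each block. The \textit{reconfiguration graph} $\RG(G,\cU)$ has the IT's as vertices, two being adjacent if their union is an independent set of size $m+1$. Haxell's theorem gives an IT whenever $G$ has maximum degree $\Delta$ and all blocks have size at least $2\Delta$, and it has the following reconfiguration version.

\begin{thm}[Buys, Kang, Ozeki \cite{BKO}] \label{thm:BKO}
Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge1$, and let $|U_i|\ge2\Delta$ for all $i$. Then $\RG(G,\cU)$ is connected unless, for some nonempty $I\subseteq[m]$, the graph $G[U_I]$ is a disjoint union of $|I|$ copies of $K_{\Delta,\Delta}$.
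\end{thm}

The \textit{colorful complex} $\Col=\Col(G,\cU)$ is the order complex of the poset of independent sets that meet every block. It is the barycentric subdivision of the polyhedral complex that has, for each such set $\sigma$, a cell equal to the product of the simplices $\sigma\cap U_1,\ldots,\sigma\cap U_m$. The $1$-skeleton of this polyhedral complex is $\RG(G,\cU)$. We write $\Col_I$ for the colorful complex of the sub-instance on $I$, so that $\Col_\emptyset$ is a point. Homology has coefficients in a fixed nonzero commutative ring $R$, and $S^{-1}$ is the empty space. For $k\ge-1$, call an instance \textit{$k$-critical} if
\[
\rH_k(\Col)\ne0,\qquad\text{but}\qquad \rH_j(\Col_{[m]-i})=0\ \text{ for all } i\in[m] \text{ and } {-1}\le j\le k.
\]
Thus the $(-1)$-critical instances are the block-minimal ones with no IT, and the $0$-critical instances are the block-minimal ones with a disconnected reconfiguration graph.

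Answering a question of \cite{BKO}, the main result of \cite[Theorems 1.5 and 2.4]{WTight} shows how to construct every $0$-critical instance in which $G$ is a disjoint union of $m$ complete bipartite graphs. It is shown there to be equivalent to the case $k=0$ of the following conjecture. The case $k=-1$ is \cite[Lemma 28]{HW}.

\begin{conj}[Wdowinski {\cite[Conjecture 4.1]{WTight}}] \label{conj:main}
If $(G,\cU)$ is $k$-critical and $G$ is a disjoint union of $m+k\ge1$ complete bipartite graphs, then every block contains one of the two parts of some component.
\end{conj}

To treat arbitrary graphs, define a \textit{side} of a component $K$ of $G$ to be the vertex set of a connected component of the complement of $K$. Distinct sides of $K$ are completely joined, and the sides of $K_{A,B}$ are $A$ and $B$.

\begin{defin} \label{def:construction}
An instance is \textit{elementary} if every component has at least two sides, and there are distinct components $K_1,\ldots,K_m$ such that $K_i$ has a side contained in $U_i$. The \textit{void} instance is the empty graph with one empty block.

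An instance $(H,\cV)$ with $t\ge2$ blocks is a \textit{tree instance} if $H$ has $t-1$ components, every side lies in a single block, and one can select an edge from each component so that the selected edges form a spanning tree on the blocks. To \textit{insert} $(H,\cV)$ into a block $U$ of another instance, take the disjoint union of the two instances, discard the block $U$, and distribute its vertices arbitrarily among the blocks of $\cV$.

An instance is \textit{constructible} if it is obtained from an elementary or void instance by a sequence of insertions of tree instances.
\end{defin}

Insertion is the operation of \cite[Lemma 3]{HW} and \cite[Lemma 1.4]{WTight}, and it preserves $n-m$. Our elementary instances generalize those of \cite{WTight}, without the minimality required there. The basic tree instance is $(K_{A,B},\{A,B\})$. Another, which is $(-1)$-critical and cannot be built from smaller ones, consists of two triangles and three blocks that each meet both triangles. Our main result is the following.

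\begin{thm} \label{thm:main}
Let $k\ge-1$, let $(G,\cU)$ be any instance with $n\ge m+k$, and suppose that
\begin{equation} \label{eq:star}
\rH_k(\Col_{[m]-i})=0\quad\text{for all } i\in[m]. \tag{$*$}
\end{equation}
Then $\rH_k(\Col)\ne0$ if and only if $n=m+k$ and $(G,\cU)$ is constructible.
\end{thm}

In a constructible instance other than the void one, every block contains a side. Hence Theorem \ref{thm:main} implies Conjecture \ref{conj:main}, for arbitrary components and assuming minimality in degree $k$ only. For reconfiguration graphs, it yields a purely combinatorial characterization.

\begin{cor} \label{cor:rgd}
An instance with $n\ge m$ is $0$-critical if and only if $[m]$ is the one and only nonempty set $I$ whose sub-instance is constructible and has exactly $|I|$ components.
\end{cor}

For complete bipartite components (always with both parts nonempty), there is a much simpler description in every dimension, and we can identify the colorful complex.

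\begin{thm} \label{thm:bipartite}
Let $k\ge-1$ and let $G$ be a disjoint union of $m+k$ complete bipartite graphs. The following are equivalent:
\begin{itemize}
\item[(a)] $(G,\cU)$ is $k$-critical;
\item[(b)] $G[U_I]$ has an isolated vertex for every nonempty $I\subsetneq[m]$;
\item[(c)] $\Col\simeq S^k$, and $\Col_I$ is contractible for every $I\subsetneq[m]$;
\item[(d)] $(G,\cU)$ is obtained from an elementary or void instance satisfying (b) by a sequence of insertions of instances $(K_{A,B},\{A,B\})$.
\end{itemize}
\end{thm}

The implication (a)$\Rightarrow$(d) for $k=0$ is the main theorem of \cite{WTight}. Condition (b) is easy to test: for each $i$, delete $U_i$, and check that repeatedly deleting a block with an isolated vertex exhausts the graph. Condition (c) gives an exact form of Theorem \ref{thm:BKO}.

\begin{cor} \label{cor:count}
Under the hypotheses of Theorem \ref{thm:BKO}, the graph $\RG(G,\cU)$ has exactly $2^b$ components. Here $b$ is the number of nonempty sets $I$ such that $G[U_I]$ is a disjoint union of $|I|$ copies of $K_{\Delta,\Delta}$ and $G[U_{I'}]$ has an isolated vertex for every nonempty $I'\subsetneq I$.
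\end{cor}

Finally, Conjecture \ref{conj:main} is the case $d=0$ of a statement about any number of components.

\begin{thm} \label{thm:deficiency}
Let $(G,\cU)$ be $k$-critical, where $G$ is a disjoint union of $m+k-d$ complete bipartite graphs. Then $d\ge0$, and at least one of the following holds:
\begin{itemize}
\item[(i)] some component has both of its sides meeting at most $d$ blocks;
\item[(ii)] every nonempty block meets a side that meets at most $d+1$ blocks.
\end{itemize}
For all $k\ge d\ge0$, there is such an instance in which every side meets at least $d+1$ blocks.
\end{thm}

Several ideas below come from the theory of satisfiability. A partitioned union of complete bipartite graphs is a CNF formula, with components as variables, sides as literals, and blocks as clauses. In this language and for $k=-1$, Theorem \ref{thm:main} corresponds to Tarsi's lemma \cite{AL} and the structure of minimally unsatisfiable formulas of deficiency one \cite{DDK}, and Theorem \ref{thm:deficiency} is related to the bounds of \cite{KB, KZ} on variables with few occurrences. Our free sets are the autarkies of that theory (see \cite{Kullmann}), Lemma \ref{lem:hall} is a surplus argument in the style of \cite{FKS, KZ}, and Lemma \ref{lem:sphere} uses singular Davis--Putnam resolution. The main new step is to let autarkies act on homology cycles (Lemma \ref{lem:push}).

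In Section \ref{sec:prelim}, we set up a chain complex for $\Col$ and show how the construction acts on it. Section \ref{sec:main} proves Theorem \ref{thm:main} and Corollary \ref{cor:rgd}. Section \ref{sec:bipartite} proves the remaining results, and Section \ref{sec:remarks} discusses their limits.

\section{A chain complex and properties of the construction} \label{sec:prelim}

\subsection{A chain complex for the colorful complex}

Let $C(G)$ be the augmented chain complex of the independence complex of $G$. We call independent sets \textit{faces}, and we grade them \emph{by their number of vertices}. Oriented faces are written as exterior products, so that the empty face is $1$, each vertex has $\partial v=1$, and $\partial(\alpha\beta)=(\partial\alpha)\beta+(-1)^{\deg\alpha}\alpha\,\partial\beta$.

If $K_1,\ldots,K_n$ are the components of $G$, then $C(G)=\bigotimes_j C(K_j)$, and the sides of $K_j$ are the connected components of its independence complex. The K\"unneth formula in the lowest degree gives the following standard fact.

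\begin{lem} \label{lem:join}
We have $H_q(C(G))=0$ for $q<n$. The module $H_n(C(G))$ is generated by the \emph{product cycles} $\prod_{j=1}^n(a_j-b_j)$, where $a_j$ and $b_j$ lie in different sides of $K_j$. The class of a product cycle depends only on the sides containing the $a_j$ and $b_j$.
\end{lem}

Form $G^+$ from $G$ by adding new vertices $y_1,\ldots,y_m$, where $y_i$ has neighborhood $U_i$, and put $y_J=\prod_{j\in J}y_j$. The faces of $G^+$ are the products $\sigma y_J$ with $\sigma$ a face of $G-U_J$. The face $y_{[m]}$ is maximal, so the other faces span a subcomplex $D=D(G)$ of $C(G^+)$, and $C(G)\subseteq D$. We write $D_I$ for the complex $D$ of the sub-instance on $I$. This is a form of the Mayer--Vietoris complex behind homological versions of Hall's theorem (compare \cite{Meshulam, WHall}).

\begin{lem} \label{lem:model}
For all $j$, we have $H_{m+j}(C(G^+))\cong H_j(\Col)$ and $H_{m+j}(D)\cong\rH_j(\Col)$.
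\end{lem}

\begin{proof}
Let $N$ be the subcomplex spanned by the faces $\sigma y_J$ for which $\sigma$ misses some block. Filter $N$ by $|\sigma|$. Each $\sigma$ contributes to the successive quotients the augmented chain complex of the nonempty simplex $\{y_i:\sigma\cap U_i=\emptyset\}$, so $N$ is acyclic. The quotient $C(G^+)/N$ has as its basis the faces of $G$ meeting every block. With suitable orientations, it is the cellular chain complex of the polyhedral complex subdivided by $\Col$, shifted by $m$. This proves the first isomorphism.

Under this isomorphism, an IT $\{u_1,\ldots,u_m\}$ corresponds to the cycle $\prod_i(u_i-y_i)$, in which $y_{[m]}$ has coefficient $(-1)^m$. Hence the map $H_0(\Col)\to R$ induced by $C(G^+)\to C(G^+)/D=R\,y_{[m]}$ is the augmentation, up to sign. The long exact sequence gives the second isomorphism.
\end{proof}

Write a chain of $D$ as $z=\sum_{J\subsetneq[m]}z_Jy_J$ with $z_J\in C(G-U_J)$. The \textit{shadow} of $z$ is the family of all subsets of sets $J$ with $z_J\ne0$. A cycle is \textit{minimal} if no cycle homologous to it in $D$ has a strictly smaller shadow. Every homology class contains a minimal cycle.

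\begin{lem} \label{lem:minimal}
Let $z$ be a minimal cycle and let $J$ be a maximal member of its shadow. Then $z_J$ is a cycle of $C(G-U_J)$ that is not a boundary there.
\end{lem}

\begin{proof}
By maximality, $\partial z_J=(\partial z)_J=0$. If $z_J=\partial u$ with $u\in C(G-U_J)$, then subtracting $\partial(uy_J)$ from $z$ cancels $z_Jy_J$ and otherwise alters only terms indexed by proper subsets of $J$. This shrinks the shadow.
\end{proof}

\subsection{Properties of the construction}

Call a cycle of $C(G)$ \textit{essential} if it is not a boundary in $D$, and call an instance \textit{essential} if it has an essential cycle of degree $n$. By Lemma \ref{lem:join}, an essential instance has an essential product cycle. By Lemma \ref{lem:model}, it has $\rH_{n-m}(\Col)\ne0$. The next two lemmas show that constructible instances are essential.

\begin{lem} \label{lem:elementary}
Elementary instances and the void instance are essential.
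\end{lem}

\begin{proof}
For the void instance, $D=C(G)=R$. For an elementary instance, number the components and choose a side $A_j$ of each $K_j$ so that $A_i\subseteq U_i$ for $i\le m$. Let $\phi$ be the cochain on $D$ with $\phi(a_1\cdots a_n)=1$ whenever $a_j\in A_j$ for all $j$, and with value $0$ on all other faces. Suppose such a face extends to a face by a further vertex $v$. Then $v$ is none of the $y_i$, since $a_i\in U_i$. So $v$ lies in some $K_j$ and is nonadjacent to $a_j$, which gives $v\in A_j$. On the boundary of the larger face, $\phi$ therefore has exactly two nonzero terms, and they cancel. Thus $\phi\partial=0$. But $\phi$ takes the value $1$ on $\prod_j(a_j-b_j)$ for any $a_j\in A_j$ and $b_j\in V(K_j)-A_j$.
\end{proof}

\begin{lem} \label{lem:insertion}
Let $(G,\cU)$ be obtained by inserting a tree instance $(H,\cV)$ into a block $U$ of $(G',\cU')$. Then $(G,\cU)$ is essential if and only if $(G',\cU')$ is essential.
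\end{lem}

\begin{proof}
Let $\cV=\{V_1,\ldots,V_t\}$, let $y_1,\ldots,y_t$ be the vertices of $G^+$ belonging to the new blocks, and let $y$ be the vertex of $(G')^+$ belonging to $U$. Every face of $(G')^+$ has the form $\sigma$ or $\sigma y$, and every face of $G^+$ has the form $\sigma\alpha$, where $\sigma$ is a face of $(G')^+-y$ and $\alpha$ is a face of $H^+$. An independent set of $H$ meets at most one side of each component, and hence at most $t-1$ blocks. So $(H,\cV)$ has no IT, and $C(H^+)$ is acyclic by Lemma \ref{lem:model}.

Given a cycle $\tau\in C(H)$ of degree $t-1$ and a chain $\gamma\in C(H^+)$ with $\partial\gamma=\tau$, define
\[
\psi(\sigma)=\sigma\tau,\qquad \psi(\sigma y)=\sigma\gamma.
\]
The second product lies in $C(G^+)$ because $\sigma$ misses $U$ when $\sigma y$ is a face. The map $\psi$ commutes with $\partial$. The excluded face of $D(G)$ can arise only from the excluded face of $D(G')$, so $\psi$ maps $D(G')$ into $D(G)$.

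Suppose that $G'$ is not essential. A product cycle of $G$ has the form $\pm w\tau$, where $w$ and $\tau$ are product cycles of $G'$ and $H$. Choose $\gamma$ by acyclicity. Since $w$ is a boundary in $D(G')$, the cycle $w\tau=\psi(w)$ is a boundary in $D(G)$. So $G$ is not essential.

For the converse, we choose $\tau$ and $\gamma$ so that $\psi$ has a left inverse. Let $M$ be the induced matching formed by the selected edges of $H$, with the blocks inherited from $\cV$. For nonempty $J\subsetneq[t]$, some edge of the spanning tree leaves $J$. Thus $M-V_J$ has an isolated vertex, and $C(M-V_J)$ is acyclic. By Lemma \ref{lem:minimal}, every minimal cycle of $D(M)$ lies in $C(M)$. In particular, $\partial y_{[t]}=\tau+\partial\beta$ for some cycle $\tau\in C(M)$ and some $\beta\in D(M)$. Put $\gamma=y_{[t]}-\beta$.

Let $\lambda:C(H^+)\to R$ extract the coefficient of $y_{[t]}$, so that $\lambda(\gamma)=1$. As $y_{[t]}$ is a maximal face, $\lambda\partial=0$. A bounded acyclic complex of free modules is contractible, so $\lambda=\mu\partial$ for some cochain $\mu$ supported in degree $t-1$. Define
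\[
\rho(\sigma\alpha)=\mu(\alpha)\,\sigma+\lambda(\alpha)\,\sigma y.
\]
If $\lambda(\alpha)\ne0$, then $\sigma$ misses $U$, so $\sigma y$ is a face. The identities $\lambda=\mu\partial$ and $\lambda\partial=0$ show that $\rho$ commutes with $\partial$, and $\rho$ maps $D(G)$ into $D(G')$. Since $\mu(\tau)=\lambda(\gamma)=1$, and $\mu(\gamma)=\lambda(\tau)=0$ by degree, $\rho\psi$ is the identity. Hence if $w$ is an essential product cycle of $G'$, then $\psi(w)=w\tau$ is an essential cycle of $G$ of degree $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:main}

The proof has two steps. First we use \eqref{eq:star} to push a nonzero class of $D$ into $C(G)$, which shows that the instance is essential. Then we show that essential instances are constructible.

\subsection{Pushing cycles into the independence complex}

For $J\subseteq[m]$, let $\nu(J)$ be the number of components of $G$ contained in $U_J$. A nonempty set $F\subseteq[m]$ is \textit{free} if the sub-instance on $F$ has an IT whose vertices all lie in components of $G$ contained in $U_F$. The next lemma places no restriction on $n$.

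\begin{lem} \label{lem:push}
Assume \eqref{eq:star} and put $d=m+k-n$. Let $z$ be a minimal cycle of $D$ of degree $m+k$, and let $J$ be a maximal member of its shadow. Then $|J|\le\nu(J)+d$, and $J$ contains no free set.
\end{lem}

\begin{proof}
The cycle $z_J$ has degree $m+k-|J|$, and $G-U_J$ has at least $n-\nu(J)$ components. Lemmas \ref{lem:join} and \ref{lem:minimal} give $m+k-|J|\ge n-\nu(J)$, which is the first assertion.

For a chain $x\in D$ and a set $F\subseteq[m]$, write $x=x^Fy_F+x'$, where no face of $x'$ contains $y_F$. Then $x^F\in D_{[m]-F}$ and $(\partial x)^F=\partial(x^F)$. Suppose that $F\subseteq J$ is free, with IT $\{a_j:j\in F\}$, and fix $i\in F$. The chain $z^{\{i\}}$ is a cycle of degree $(m-1)+k$ in $D_{[m]-i}$, so it is a boundary by \eqref{eq:star} and Lemma \ref{lem:model}. Taking the coefficient of $y_{F-i}$ shows that $z^F=\partial u$ for some $u\in D_{[m]-F}$.

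Consider the cycle $\omega=\prod_{j\in F}(y_j-a_j)$. No vertex of $\omega$ has a neighbor in $G-U_F$ or among the $y_\ell$ with $\ell\notin F$. Also, $u$ does not involve the face $y_{[m]-F}$. Hence $u\omega\in D$, and $z$ is homologous to
\[
z-\partial(u\omega)=z-z^F\omega=z'-z^F(\omega-y_F).
\]
The shadow of the right-hand side is contained in that of $z$, and none of its members contains $F$. It therefore omits $J$, contradicting minimality.
\end{proof}

\begin{lem} \label{lem:hall}
Let $d\ge0$, and suppose that every component of $G$ has an independent set meeting at least $d+1$ blocks. If $\nu(J)\ge1$ and $|J|\le\nu(J)+d$, then $J$ contains a free set.
\end{lem}

\begin{proof}
For a set $W$ of components, let $N(W)$ be the set of indices of the blocks they meet. Among nonempty sets $W$ of components contained in $U_J$, choose one that is minimal subject to $|N(W)|\le|W|+d$. Fix $K\in W$, and an independent set $S$ in $K$ consisting of $d+1$ vertices from distinct blocks. By minimality, each nonempty $W'\subseteq W-\{K\}$ meets at least $|W'|+d+1$ blocks, and so at least $|W'|$ blocks missed by $S$. By Hall's theorem, we can add to $S$ one vertex from each component in $W-\{K\}$ so that the resulting independent set has its $|W|+d$ vertices in distinct blocks. This is an IT of the sub-instance on $N(W)$, so $N(W)\subseteq J$ is free.
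\end{proof}

\subsection{Finding a tree instance}

\begin{lem} \label{lem:structure}
An instance is essential if and only if it is constructible. If its components are complete bipartite, then only tree instances $(K_{A,B},\{A,B\})$ are needed.
\end{lem}

\begin{proof}
One direction follows from Lemmas \ref{lem:elementary} and \ref{lem:insertion}. For the other, we use induction on $m$. Let $(G,\cU)$ be essential and neither elementary nor void.

For a vertex $v$, put $\ell(v)=i$ if the side containing $v$ lies in $U_i$, and $\ell(v)=\infty$ if this side lies in no block. To a product cycle $w=\prod_j(a_j-b_j)$, associate the multigraph $\Gamma_w$ on $[m]\cup\{\infty\}$ with edges $e_j=\ell(a_j)\ell(b_j)$ for $j\in[n]$, loops allowed.

Let $w$ be an essential product cycle. Its existence shows that every component of $G$ has at least two sides. If every connected component of $\Gamma_w$ contained either $\infty$ or a cycle, then we could assign distinct incident edges to the vertices $1,\ldots,m$, and the instance would be elementary. So some component $T$ of $\Gamma_w$ is a tree avoiding $\infty$. Choose $w$ and $T$ so that $T$ has as few vertices as possible.

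\begin{claim}
The tree $T$ has at least two vertices.
\end{claim}

Suppose that $T$ is the single vertex $i$. Then no $a_j$ or $b_j$ has its side contained in $U_i$. Moving these vertices within their sides, we may assume that $w\in C(G-U_i)$. Now $w=\partial(y_iw)$, and $y_iw\in D$ because the instance is not void. This contradicts that $w$ is essential.

\begin{claim}
If $e_j$ is an edge of $T$, then $\ell(c)\in V(T)$ for every vertex $c$ of $K_j$.
\end{claim}

Suppose that $\ell(c)\notin V(T)$. The identity $a_j-b_j=(a_j-c)+(c-b_j)$ writes $w$ as a sum of two product cycles, at least one of which is essential. In the multigraph of either one, $e_j$ is replaced by an edge from one of its ends to $\ell(c)$. The component of $T-e_j$ containing the other end is then a smaller tree component avoiding $\infty$, a contradiction.

\medskip
Let $H$ be the union of the components $K_j$ with $e_j\in E(T)$. By the two claims, $H$ with the blocks $U_i\cap V(H)$, $i\in V(T)$, is a tree instance, with selected edges $a_jb_j$. Delete $H$ and merge what remains of the blocks indexed by $V(T)$. The result has fewer blocks, and $(G,\cU)$ arises from it by inserting $H$. It is essential by Lemma \ref{lem:insertion}, and hence constructible by induction.

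If the components are complete bipartite, then each component of $H$ has its two sides in two different blocks. In that case, we remove just one of these components in place of $H$.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n=m+k$ and the instance is constructible, then it is essential, so $\rH_k(\Col)\ne0$.

Conversely, let $z$ be a minimal cycle in a nonzero class of $H_{m+k}(D)\cong\rH_k(\Col)$, and let $J$ be a maximal member of its shadow. Here $d=m+k-n\le0$, so Lemma \ref{lem:push} shows that $|J|\le\nu(J)$ and that $J$ contains no free set. The hypothesis of Lemma \ref{lem:hall} is automatic when its parameter is $0$, and that lemma forces $J=\emptyset$. Thus $z\in C(G)$. Moreover, the inequality $|J|\le\nu(J)+d$ now reads $d\ge0$, so $n=m+k$. Hence the instance is essential, and it is constructible by Lemma \ref{lem:structure}.
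\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rgd}]
Call a nonempty set $I$ \textit{tight} if its sub-instance is constructible and has exactly $|I|$ components. Under either condition of the corollary, $[m]$ is tight, by Theorem \ref{thm:main}. The construction then starts from an elementary instance, which has an IT with its vertices in distinct components. Insertion preserves this property: root the spanning tree at the new block that already contains a vertex of the IT, and for each other new block take its end of the edge to its parent. So $(G,\cU)$ has such an IT $S$. In particular, each $G[U_I]$ has an IT and at least $|I|$ components.

It now suffices to show that $\Col_L$ is disconnected if and only if $L$ contains a tight set. If $\Col_L$ is disconnected, then a minimal $I\subseteq L$ with $\Col_I$ disconnected is tight by Theorem \ref{thm:main}. Conversely, let $I\subseteq L$ be tight. Then $\Col_I$ is disconnected by Lemma \ref{lem:structure}, and $U_I$ meets only those components of $G$ that contain a vertex of $S\cap U_I$. Adding $S\cap U_{L-I}$ is therefore a section of the restriction map $\Col_L\to\Col_I$, so $\Col_L$ is disconnected.
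\end{proof}

\section{Disjoint unions of complete bipartite graphs} \label{sec:bipartite}

We identify a poset with its order complex. We use the gluing lemma for homotopy pushouts, and the fact that $P\simeq f(P)$ for an order-preserving map $f:P\to P$ with $f(x)\ge x$ for all $x$, or with $f(x)\le x$ for all $x$ (see \cite{Bjorner}).

\subsection{The homotopy type}

In this subsection, the sets $U_1,\ldots,U_m$ cover $V(G)$ but \emph{may overlap}. Let $P_I$ be the poset of independent sets of $G$ that meet $U_i$ for all $i\in I$. For a partition, the map $\sigma\mapsto\sigma\cap U_I$ shows that $P_I\simeq\Col_I$.

\begin{lem} \label{lem:peel}
If $G[U_{I'}]$ has an isolated vertex for every nonempty $I'\subseteq I$, then $P_I$ is contractible.
\end{lem}

\begin{proof}
The poset $P_\emptyset$ has a least element. For $I\ne\emptyset$, let $v$ be isolated in $G[U_I]$, and put $I'=\{i\in I:v\notin U_i\}\subsetneq I$. The map $\sigma\mapsto\sigma\cap U_I$ followed by $\sigma\mapsto\sigma\cup\{v\}$ takes $P_I$ and $P_{I'}$ onto the same poset. So $P_I\simeq P_{I'}$, and we finish by induction.
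\end{proof}

\begin{lem} \label{lem:sphere}
Let $G$ be a disjoint union of $n$ complete bipartite graphs, and suppose that $G[U_I]$ has an isolated vertex for every nonempty $I\subsetneq[m]$. Then $n-m\ge-1$ and $P_{[m]}\simeq S^{n-m}$.
\end{lem}

\begin{proof}
We use induction on $m$. For $m=1$, the poset subdivides the independence complex, which is a join of $n$ spaces homotopy equivalent to $S^0$.

Let $m\ge2$. An isolated vertex of $G[U_{[m-1]}]$ lies in a side $B$ of some component $K_{A,B}$. Then $A$ misses $U_{[m-1]}$, so $A\subseteq U_m$, and the set $N=\{i<m:U_i\cap B\ne\emptyset\}$ is nonempty. Put $L=[m-1]-N$, $G'=G-(A\cup B)$, and $W_i=U_i-(A\cup B)$. Let $Q_I$ be the poset of independent sets of $G'$ that meet $W_i$ for all $i\in I$. We record one observation.
\begin{quote}
($\dagger$) If $\emptyset\ne I\subsetneq[m]$ and $U_I$ meets both or neither of $A$ and $B$, then $G'[W_I]$ has an isolated vertex.
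\end{quote}
This holds because an isolated vertex of $G[U_I]$ cannot then lie in $A\cup B$.

The complex $P_{[m]}$ is the union of the subcomplex $P^A$ of sets missing $B$ and the subcomplex $P^B$ of sets missing $A$, and these intersect in $Q_{[m]}$. Deleting the vertices of $A$ is a homotopy equivalence $P^A\to Q_{[m-1]}$, with homotopy inverse $\sigma\mapsto\sigma\cup A$. Likewise, deleting the vertices of $B$ is a homotopy equivalence from $P^B$ to $Q_{L\cup\{m\}}$ if $B\cap U_m=\emptyset$, and to $Q_L$ otherwise. In the latter case, ($\dagger$) applies to all nonempty subsets of $L\cup\{m\}$. Then Lemma \ref{lem:peel} shows that $Q_{L\cup\{m\}}\subseteq Q_L$ is an inclusion of contractible spaces. In both cases, the gluing lemma shows that $P_{[m]}$ is equivalent to the homotopy pushout of the inclusions
\[
Q_{[m-1]}\longleftarrow Q_{[m]}\longrightarrow Q_{L\cup\{m\}}.
\]
The outer two posets are upward closed and intersect in $Q_{[m]}$, so $P_{[m]}\simeq Q_{[m-1]}\cup Q_{L\cup\{m\}}$.

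This union is the poset of independent sets of $G'$ that meet each of the $m-1$ sets
\[
U_i'=W_i\quad(i\in L),\qquad U_i'=W_i\cup W_m\quad(i\in N).
\]
These sets cover $V(G')$. For nonempty $I\subsetneq[m-1]$, the set $U'_I$ is $W_I$ if $I\subseteq L$, and is $W_{I\cup\{m\}}$ otherwise. Either way, it induces a graph with an isolated vertex by ($\dagger$). Induction gives $P_{[m]}\simeq S^{(n-1)-(m-1)}$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:bipartite} and Corollary \ref{cor:count}}

\begin{proof}[Proof of Theorem \ref{thm:bipartite}]
Lemmas \ref{lem:peel} and \ref{lem:sphere} give (b)$\Rightarrow$(c), and (c)$\Rightarrow$(a) is immediate.

Call $I$ \textit{closed} if $G[U_I]$ has no isolated vertex, so that (b) says that only $\emptyset$ and $[m]$ are closed. When $K_{A,B}$ is inserted, a closed set contains both or neither of the two new blocks. Thus the closed sets before and after the insertion are in natural bijection, and (b) holds before if and only if it holds after. This gives (d)$\Rightarrow$(b).

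Now assume (a). By Theorem \ref{thm:main} and Lemma \ref{lem:structure}, the instance arises from an elementary or void one by insertions of instances $(K_{A,B},\{A,B\})$. So it remains to prove (b), and (d) will follow.

\begin{claim} \label{claim:outside}
If $I$ is nonempty and closed, then the blocks outside $I$ have an IT whose vertices lie in distinct components, none of which meets $U_I$.
\end{claim}

We use induction along the construction. For the void instance, there is nothing to prove. In an elementary instance, for $j\notin I$ the component $K_j$ has a side inside $U_j$. Any vertex of $K_j$ in $U_I$ would be isolated in $G[U_I]$, so $K_j$ misses $U_I$, and we take a vertex of that side. When $K_{A,B}$ is inserted, the old IT still works if $I$ contains both new blocks. If $I$ contains neither, then the old IT meets one of them, and we add a vertex of $K_{A,B}$ from the other. This proves the claim.

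Suppose that (b) fails, and let $I\ne[m]$ be a minimal nonempty closed set. Then $G[U_I]$ is a disjoint union of $c$ complete bipartite graphs, where $c\le n-(m-|I|)=|I|+k$ by Claim \ref{claim:outside}. By Lemma \ref{lem:sphere}, $\Col_I\simeq S^j$ for $j=c-|I|$, and $-1\le j\le k$. For $i\notin I$, the IT of Claim \ref{claim:outside} gives a section of the restriction map $\Col_{[m]-i}\to\Col_I$. Hence $\rH_j(\Col_{[m]-i})\ne0$, contradicting (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Partition $[m]$ as finely as possible so that no edge joins blocks from different classes. The reconfiguration graph is the Cartesian product of those of the classes. A set $I$ inducing disjoint copies of $K_{\Delta,\Delta}$ is a union of classes, by the degree bound, and it is a single class if it is counted by $b$. So we may assume that there is only one class.

By Haxell's theorem and Theorem \ref{thm:BKO}, every proper sub-instance then has a nonempty connected reconfiguration graph. The same holds for $(G,\cU)$ unless $G$ consists of $m$ copies of $K_{\Delta,\Delta}$. In that case, $\RG(G,\cU)$ is disconnected exactly when the instance is $0$-critical. By Theorem \ref{thm:bipartite}, this happens exactly when $b=1$, and then $\Col\simeq S^0$ has two components.
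\end{proof}

\subsection{Proof of Theorem \ref{thm:deficiency}}

Theorem \ref{thm:main} gives $d\ge0$. Suppose that (i) fails, so that every component has a side meeting at least $d+1$ blocks. Let $z$ be a minimal cycle in a nonzero class of $H_{m+k}(D)$. By Lemmas \ref{lem:push} and \ref{lem:hall}, every maximal member $J$ of its shadow has $\nu(J)=0$, and therefore $|J|\le d$.

Suppose that (ii) also fails, for a nonempty block $U_i$. Then every side meeting $U_i$ meets at least $d+2$ blocks, and in particular $m\ge d+2$. Let $X\subseteq D$ be the subcomplex spanned by the faces $\sigma y_J$ with $|J-\{i\}|\le d$, so that $z\in X$. Let $Y\subseteq X$ be spanned by those faces that miss $U_i$. Then $Y$ is acyclic, being a cone with apex $y_i$. Filtering $X/Y$ by $|J|$, the successive quotients are direct sums of shifted copies of the complexes
\[
C(G-U_J)\,/\,C(G-U_{J\cup\{i\}}),\qquad i\notin J,\quad |J|\le d.
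\]
No side meeting $U_i$ is contained in $U_{J\cup\{i\}}$. Hence $G-U_J$ is obtained from $G-U_{J\cup\{i\}}$ by adding nonadjacent twins of existing vertices, and the inclusion of independence complexes is a homotopy equivalence. So these quotients are acyclic. Thus $X$ is acyclic and $z$ is a boundary, a contradiction.

For the last assertion, let $k\ge d\ge0$, and take $m=d+3$ blocks indexed by $\mathbb{Z}_m$ and $n=k+3=m+k-d$ complete bipartite components. In $m$ of the components, single out one side each, and call these sides $A_j$ for $j\in\mathbb{Z}_m$. Let $A_j$ have one vertex in each block except $U_j$ and $U_{j+1}$, and let every other side have one vertex in each block. Every side meets at least $d+1$ blocks.

Regard the sides as the vertices of the boundary $S^{n-1}$ of the $n$-dimensional cross-polytope, with the two sides of a component being antipodal. For $I\ne\emptyset$, replacing each independent set by the union of the sides it meets shows that $\Col_I$ is homotopy equivalent to the poset of faces of $S^{n-1}$ whose sides together meet all blocks in $I$. The remaining faces form the graph $Z_I$ with edges $A_{i-1}A_i$ for $i\in I$, so $\Col_I\simeq S^{n-1}-Z_I$. This graph is a cycle when $I=\mathbb{Z}_m$, and a path when one index is omitted. By Alexander duality, $\rH_k(\Col)=\rH_{n-3}(\Col)\cong R$, while each $\Col_{[m]-i}$ is acyclic. So the instance is $k$-critical. \qed

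\section{Concluding remarks} \label{sec:remarks}

Corollary \ref{cor:rgd} and Theorem \ref{thm:bipartite} describe criticality in purely combinatorial terms. For $k\ge1$ and arbitrary components, Theorem \ref{thm:main} keeps the topological hypothesis \eqref{eq:star}, and some such condition is unavoidable. Let $H$ be any nonempty graph with a connected complement. Form $G$ by adding a vertex joined to all of $H$, together with $k+1$ isolated edges, and take the two blocks $V(H)$ and $V(G)-V(H)$. This instance is elementary, and it is $k$-critical exactly when the independence complex of $H$ is homologically $k$-connected.

Without a lower bound on the number of components, no efficient characterization should be expected. Adding a complete bipartite component whose sides both meet every block suspends each $\Col_I$ with $I\ne\emptyset$, since it splits $P_I$ into two contractible pieces that intersect in the old poset. After $k+1$ such additions, an instance with $m\ge2$ is $k$-critical exactly when the original one was $(-1)$-critical. For every fixed $k$, recognizing $k$-critical unions of complete bipartite graphs is therefore at least as hard as recognizing minimally unsatisfiable formulas, which is $\mathrm{D}^{\mathrm{P}}$-complete \cite{PW}. The following intermediate question remains. Its answer is positive for $d=0$ by Theorem \ref{thm:bipartite}, and for $k=-1$ by \cite{FKS}.

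\begin{prob}
For fixed $k$ and $d$, can $k$-critical instances on disjoint unions of $m+k-d$ complete bipartite graphs be recognized in polynomial time?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AL} R. Aharoni and N. Linial. Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas. \textit{J. Combin. Theory Ser. A}, 43:196--204, 1986.

\bibitem{Bjorner} A. Bj\"orner. Topological methods. In \textit{Handbook of Combinatorics}, pages 1819--1872. Elsevier, 1995.

\bibitem{BKO} P. Buys, R. J. Kang, and K. Ozeki. Reconfiguration of independent transversals. arXiv:2407.04367.

\bibitem{CHKW} W. Cames van Batenburg, P. Haxell, R. J. Kang, and R. Wdowinski. Supersaturation and reconfiguration diameter of independent transversals. arXiv:2611.21966.

\bibitem{DDK} G. Davydov, I. Davydova, and H. Kleine B\"uning. An efficient algorithm for the minimal unsatisfiability problem for a subclass of CNF. \textit{Ann. Math. Artif. Intell.}, 23:229--245, 1998.

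\bibitem{FKS} H. Fleischner, O. Kullmann, and S. Szeider. Polynomial-time recognition of minimal unsatisfiable formulas with fixed clause-variable difference. \textit{Theoret. Comput. Sci.}, 289:503--516, 2002.

\bibitem{HH} S. Hajebi and P. Haxell. Efficient reconfiguration of independent transversals. arXiv:2611.18474.

\bibitem{Haxell} P. Haxell. A note on vertex list colouring. \textit{Combin. Probab. Comput.}, 10:345--347, 2001.

\bibitem{HW} P. Haxell and R. Wdowinski. Constructing graphs with no independent transversals. arXiv:2309.12150.

\bibitem{KB} H. Kleine B\"uning. On subclasses of minimal unsatisfiable formulas. \textit{Discrete Appl. Math.}, 107:83--98, 2000.

\bibitem{Kullmann} O. Kullmann. Lean clause-sets: generalizations of minimally unsatisfiable clause-sets. \textit{Discrete Appl. Math.}, 130:209--249, 2003.

\bibitem{KZ} O. Kullmann and X. Zhao. On variables with few occurrences in conjunctive normal forms. arXiv:1010.5756.

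\bibitem{Meshulam} R. Meshulam. The clique complex and hypergraph matching. \textit{Combinatorica}, 21:89--94, 2001.

\bibitem{PW} C. H. Papadimitriou and D. Wolfe. The complexity of facets resolved. \textit{J. Comput. System Sci.}, 37:2--13, 1988.

\bibitem{WHall} R. Wdowinski. Hall's theorem for reconfigurations and higher dimensional topological connectedness. arXiv:2511.04863.

\bibitem{WTight} R. Wdowinski. Tight constructions for reconfigurations of independent transversals. arXiv:2604.21576.

\end{thebibliography}

\end{document}
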